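\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\match}{\operatorname{match}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{A Simple Proof of the Cell-Probe Lower Bound\\ for Online Hamming Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the $\Omega(\frac{\delta}{w}\log n)$
cell-probe lower bound of Clifford, Jalsenius and Sach for online Hamming
distance. Here $n$ is the length of the fixed string, symbols have
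$\delta=O(\log n)$ bits and cells have $w$ bits. The earlier proof finds a hard
string through cyclic codes and the probabilistic method. We write one down
explicitly, and analyse it with a single alternating sum. The proof covers
randomised and amortised algorithms, and all alphabet sizes down to binary.
\end{abstract}

\section{Introduction}

We revisit the cost of comparing a fixed string with a sliding window of a
stream. This is one of the few pattern matching tasks for which an
unconditional time lower bound is known.

\begin{problem}[Online Hamming distance]
A string $F$ of length $n$ is known in advance, and a stream is revealed symbol
by symbol. After each arrival, and without seeing the next, we must report the
number of positions at which $F$ differs from the $n$ most recent symbols.
\end{problem}

Clifford, Jalsenius and Sach~\cite{CJS13} proved that with $\delta$-bit symbols
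and $w$-bit cells, the expected amortised time per arrival is
$\Omega(\frac{\delta}{w}\log n)$. We give a new proof of their theorem, in the
following form. Logarithms are to base two.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ and every integer $\delta\geq 1$, there are an
explicit string $F$ of length $n$ and an explicit distribution on streams of
$n$ symbols, over an alphabet of size at most $2^\delta$, with the following
property. Any cell-probe algorithm with $w$-bit cells that gets all $n$ outputs
right with probability at least $2/3$ makes
\[
  \Omega\left(\frac{\min\{\delta,\log n\}}{w}\,\log n\right)
\]
expected amortised probes per arrival. The implied constant is absolute.
\end{theorem}

For $\delta=O(\log n)$ this is $\Omega(\frac{\delta}{w}\log n)$, and for
$\delta,w=\Theta(\log n)$ it is $\Omega(\log n)$. The cap on $\delta$ is also
present in~\cite{CJS13}, where $n\geq(2^\delta-1)^2$. It reflects the fact that
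symbols missing from $F$ are interchangeable, so that at most $n+1$ symbols
matter.

\subsection{Technical contributions}

The difficult step is to find a string $R$, of length polynomial in the
alphabet size, whose Hamming distances to a passing stream carry
$\Omega(\delta)$ bits each. In~\cite{CJS13}, the stream selects binary vectors
from a family encoded in $R$, and the outputs spell out their sum. Earlier
selections obstruct later ones, so the family must still have many distinct
sums after any $1/64$ of its members are deleted. Such a family is shown to
exist by sampling, using a constant-weight cyclic code, an anti-concentration
estimate and union bounds over balls around the codewords.

Our contribution is to observe that $R$ can instead play non-adaptive
Mastermind against the stream. We cut the stream into blocks of length $m$,
each of which is a secret, and let $R$ be a list of $m$ guesses. The guesses
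are staggered so that each alignment scores one guess against one block. Blocks
then do not interfere with each other, and nothing has to survive deletions.
Suitable guesses are given by a one-line formula. No codes, primes or
probabilistic existence arguments are needed, and the resulting hard string is
explicit.

The individual ingredients are not ours. Section~\ref{sec:overview} is the
information transfer method of \Patrascu{} and Demaine~\cite{PD04}. Placing
copies of $R$ at power-of-two distances, against a stream of independent
blocks, is taken from~\cite{CJS13}. The staggering is the device of the
folklore reduction from matrix multiplication to Hamming distance, recorded in
the appendix of~\cite{CJS13}. The guesses are a stripped-down form of
Lindstr\"om's M\"obius function scheme for coin weighing~\cite{Lin71}, as
adapted to Mastermind by Jiang and Polyanskii~\cite{JP19}. We prove everything
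that we use.

\subsection{The cell-probe model}

Memory consists of $w$-bit cells and, as in~\cite{CJS13}, an address fits in
one cell. An algorithm pays one probe for each read or write, and nothing for
computation. It knows $F$, the current time and a random string $\rho$ that is
independent of the stream. Anything else that it carries from one arrival to
the next must be kept in memory. Initially the window holds arbitrary fixed
symbols. Probabilities and expectations are over both $\rho$ and the stream. In
particular, Theorem~\ref{thm:main} bounds the expected time of any
always-correct randomised algorithm on its worst stream.

\subsection{Previous results}

Information transfer was first applied to streams by Clifford and
Jalsenius~\cite{CJ11}, for convolution and multiplication. The Hamming distance
bound followed in~\cite{CJS13}, together with a matching cell-probe upper bound
based on~\cite{CEPP11}. The journal version~\cite{CJS19} also obtains the hard
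string non-constructively from codes. An extension to small cells~\cite{CJS15}
imports the hard instance of~\cite{CJS13}. We know of no other proof.

For Mastermind with $m$ positions and fewer than $m^{1-\varepsilon}$ colours,
Chv\'atal~\cite{Chv83} showed by the probabilistic method that
$O_\varepsilon(m)$ non-adaptive guesses suffice. Jiang and
Polyanskii~\cite{JP19} gave an explicit and asymptotically optimal strategy for
each fixed number of colours.

\section{Proof overview}\label{sec:overview}

We write $[n]=\{0,\dots,n-1\}$. For a string $W$ and an interval $J$ of
positions, $W[J]$ is the corresponding substring, and we shorten $W[[i,j)]$ to
$W[i,j)$. For strings of equal length, $\Ham$ counts the positions where they
differ and $\match$ those where they agree. The symbol arriving at time
$t\in[n]$ is $U[t]$ and the correct output is $D[t]$. Negative indices of $U$
refer to the initial window.

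We assume throughout that $\delta\leq\frac12\log n$. For larger $\delta$, use
the instance built for $\lfloor\frac12\log n\rfloor$.

A \emph{scale} is a power of two $L$ with $4\sqrt n\leq L\leq n/2$. A
\emph{node} $v$ of scale $L$ is an interval $[a,a+2L)\subseteq[n]$, where $a$
is a multiple of $2L$. With it we associate
\[
  A=[a,\,a+L),\qquad B=[a+L,\,a+2L),\qquad H=[a+3L/4,\,a+L).
\]
These are its two halves and the last quarter of its first half. The
\emph{information transfer} $I_v$ is the number of reads during $B$ of a cell
whose latest write was during $A$. The first lemma is standard~\cite{PD04}.

\begin{lemma}\label{lem:encode}
For each node $v$, a run of the algorithm yields a string $M_v$ of $2wI_v$ bits
which, together with $\rho$ and the symbols outside $A$, determines what the
algorithm outputs during $B$.
\end{lemma}

\begin{proof}
Let $M_v$ list the address and the value of every read counted by $I_v$. Run
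the algorithm up to the start of $A$, write the listed values into the listed
cells, and resume at the start of $B$. A cell that the true run reads during
$B$ was last written during $B$, or is on the list, or is unchanged since
before $A$. By induction, every read returns the same value as in the true run.
\end{proof}

The second lemma says that the correct outputs during $B$ reveal all of $U[H]$.
It is proved in Section~\ref{sec:hard}.

\begin{lemma}\label{lem:hard}
There are a string $F$ and a distribution of $U$, over at most $2^\delta$
symbols, such that the following holds for every node of every scale $L$.
Conditioned on the symbols outside $H$, the string $U[H]$ is uniform on a set
of at least $2^{\delta L/144}$ strings, no two of which give the same $D[B]$.
\end{lemma}

\begin{corollary}\label{cor:transfer}
On this instance, any algorithm as in Theorem~\ref{thm:main} has
$\E[I_v]=\Omega(\delta L/w)$ for every node $v$ of scale $L$.
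\end{corollary}

\begin{proof}
Let $h=\delta L/144$, which is at least $4$ as $n$ is large. Fix $\rho$ and the
symbols outside $H$. By the two lemmas, the values of $U[H]$ on which the
algorithm makes no error have distinct strings $M_v$. There are at least $2^h$
equally likely values, and fewer than $2^{h-1}$ bit strings of length at most
$h-2$. So the probability that there is no error and $2wI_v\leq h-2$ is at most
$1/2$. This remains true after averaging over what we fixed. Hence
$2wI_v>h-2\geq h/2$ with probability at least $2/3-1/2=1/6$, and
$\E[I_v]\geq h/(24w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A read is counted by at most one node, namely the shortest dyadic interval that
contains both its time and the time of the latest write to the same cell. There
are at least $\frac12\log n-4$ scales, and scale $L$ has
$\lfloor n/(2L)\rfloor\geq n/(4L)$ nodes. By Corollary~\ref{cor:transfer}, the
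expected number of probes over the $n$ arrivals is at least
\[
  \sum_v\E[I_v]\;\geq\;\sum_L\frac{n}{4L}\cdot
  \Omega\Big(\frac{\delta L}{w}\Big)
  \;=\;\Omega\Big(\frac{\delta}{w}\,n\log n\Big).\qedhere
\]
\end{proof}

\section{The hard instance}\label{sec:hard}

We build $F$ from a short string $R$ that identifies each block of the stream
as it slides past. The next lemma provides $R$, and is proved in
Section~\ref{sec:R}.

\begin{lemma}\label{lem:R}
Let $b\geq1$ be an integer, $m=2^{4b}$ and $r=m(m+1)$. Over an alphabet of at
most $r$ symbols, one of which is $*$, there are a string $R$ of length $r$ and
a set $\calU$ of at least $2^{bm/2}$ strings of length $m$, called
\emph{blocks}, with the following properties. No block contains $*$. If $W$ is
a concatenation of blocks and $s$ is a multiple of $m$ with
$r\leq s\leq|W|-r$, then the block $W[s,s+m)$ is determined by the array of
distances
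\[
  \Ham\big(R,\,W[p,p+r)\big),\qquad s-r<p\leq s.
\]
\end{lemma}

\subsection{The fixed string $F$ -- the proof of Lemma~\ref{lem:hard}}

Suppose first that $\delta\geq9$, and apply Lemma~\ref{lem:R} with
$b=\lfloor\delta/9\rfloor\geq\delta/18$. For every scale $L$ we have
\[
  r\;\leq\;2^{8b+1}\;\leq\;2^\delta\;\leq\;\sqrt n\;\leq\;L/4 .
\]
In particular the alphabet is small enough. Let $F$ have a copy of $R$ starting
at position $n-1-L$ for each scale $L$, and $*$ everywhere else. The copies are
disjoint, since any other scale differs from $L$ by at least $L/2$. At time
$t$, the copy for $L$ is aligned with $U[t-L,\,t-L+r)$. Let $U$ be the first
$n$ symbols of a sequence of independent, uniformly random blocks from $\calU$.

Take a node of scale $L$ and fix the symbols outside $H$. As $m\leq L/4$ and
both are powers of two, $H$ consists of $L/(4m)$ whole blocks. So $U[H]$ is
uniform on at least $2^{bL/8}\geq2^{\delta L/144}$ strings.

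It remains to recover from $D[B]$ the block starting at a given $s\in H$. Let
$s-r<p\leq s$. Then $p\in A$, so the time $p+L$ lies in $B$. At that time the
copy for $L$ covers the interval $[p,p+r)$, which contains $s$. Any other copy
covers a translate of this interval by at least $L/2$. All its positions are
therefore more than $L/2-r\geq L/4$ away from $s$, and so lie outside $H$. Thus
the symbols of $U[H]$ outside $[p,p+r)$ are aligned with $*$, and mismatch
whatever their values. It follows that
\[
  D[p+L]=\Ham\big(R,\,U[p,p+r)\big)
  +\text{(a number that does not depend on $U[H]$)}.
\]
Hence $D[B]$ gives the array in Lemma~\ref{lem:R}, which determines the block.

For $1\leq\delta\leq8$, two symbols suffice. Let $F$ have a $1$ at position
$n-1-L$ for each scale $L$, and $0$ everywhere else. Draw the blocks of $U$
independently and uniformly from $\{01,10\}$. Then $U[H]$ is uniform on
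$2^{L/8}\geq 2^{\delta L/144}$ strings, each with exactly $L/8$ ones. For
$s\in H$, the only symbol of $U[H]$ aligned with a $1$ at time $s+L\in B$ is
$U[s]$. So $U[H]$ contributes $L/8+1-2U[s]$ to $D[s+L]$, which reveals $U[s]$.
This proves Lemma~\ref{lem:hard}.\qed

\section{A string that identifies every block}\label{sec:R}

Let $q=2^b$, so that $m=q^4$. We use the following Mastermind strategy, in
which $m$ guesses $Q_i$ identify any secret from a large set $X$.

\begin{lemma}\label{lem:guess}
There are strings $Q_0,\dots,Q_{m-1}\in([q]\cup\{*\})^m$ and a set
$X\subseteq[q]^m$ of size at least $q^{m/2}$ such that each $x\in X$ is
determined by the $m$ numbers $\match(Q_i,x)$.
\end{lemma}

\subsection{The structure of $R$ -- the proof of Lemma~\ref{lem:R}}

For a string $y$ of length $m$, obtain $\widehat y$ by replacing each symbol
$y[k]\neq *$ with the pair $(k,y[k])$. We call $k$ the \emph{tag} of the new
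symbol. Counting $*$, the alphabet has $mq+1\leq r$ symbols. Define
\[
  R=\widehat Q_0*\widehat Q_1*\cdots\,\widehat Q_{m-1}*
  \qquad\text{and}\qquad
  \calU=\{\widehat x : x\in X\}.
\]
Then $R$ has length $r$ and $|\calU|\geq 2^{bm/2}$. The tags repeat with period
$m$ in $W$, but the guesses are spaced $m+1$ apart in $R$. Only one guess can
therefore be in step with $W$ at a time (see Figure~\ref{fig:tags}).

\begin{figure}[t]
\[
\begin{array}{l|cccc|cccc|cccc}
R & 0&1&2&* & 0&1&2&* & 0&1&2&*\\ \hline
W,\ i=0 & \mathbf0&\mathbf1&\mathbf2&0 & 1&2&0&1 & 2&0&1&2\\
W,\ i=1 & 2&0&1&2 & \mathbf0&\mathbf1&\mathbf2&0 & 1&2&0&1\\
W,\ i=2 & 1&2&0&1 & 2&0&1&2 & \mathbf0&\mathbf1&\mathbf2&0
\end{array}
\]
\caption{The tags at the alignments $p=s-i(m+1)$, drawn for $m=3$. The block
starting at $s$, in bold, meets each guess in turn. Tags agree nowhere
else.}\label{fig:tags}
\end{figure}

To be precise, let $W[s,s+m)=\widehat x$, let $i\in[m]$ and put $p=s-i(m+1)$,
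so that $s-r<p\leq s$. When $R$ is aligned with $W[p,p+r)$, the symbol
$\widehat Q_j[k]$ is compared with
\[
  W[\,s+(j-i)(m+1)+k\,],
\]
whose tag is $(k+j-i)\bmod m$. A match requires this tag to be $k$, and hence
$j=i$. For $j=i$ the comparison is with $\widehat x[k]$. As $*$ does not occur
in $W$,
\[
  \Ham\big(R,\,W[p,p+r)\big)=r-\match(Q_i,x).
\]
By Lemma~\ref{lem:guess}, these $m$ distances determine $x$.\qed

\subsection{Guesses that determine the secret -- the proof of
Lemma~\ref{lem:guess}}

We follow the method of~\cite{Lin71,JP19}. Index both the $m$ positions and the
$m$ guesses by the subsets of $[4b]$. Call a set $S$ \emph{large} if
$|S|\geq2b$. At least half of the sets are large, since every set is large or
has a large complement. Let $X$ consist of the $x\in[q]^m$ with $x[S]=0$
whenever $S$ is not large. Then $|X|\geq q^{m/2}$.

A large set $S$ has $2^{|S|-1}\geq q^2/2\geq 0+1+\dots+(q-1)$ subsets of even
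size. Taking them in lexicographic order, label them $1,2,2,3,3,3,\dots$ until
each $j\in[q]$ has been used exactly $j$ times. Label all remaining subsets of
$S$ with $*$. If $S$ is not large, label all its subsets with $*$. Writing
$\lambda_S$ for this labelling of the subsets of $S$, we define the guesses by
\[
  Q_T[S]=\lambda_S(S\cap T).
\]

We recover $x[S]$ for the large sets $S$ in order of decreasing size. From the
match counts we can compute
\[
  \sum_{T\subseteq S}(-1)^{|T|}\match(Q_T,x)
  \;=\;\sum_{P\subseteq[4b]}\;\sum_{T\subseteq S}(-1)^{|T|}\,
  \mathbf 1\big\{\lambda_P(P\cap T)=x[P]\big\}.
\]
Consider the inner sum for each position $P$.
\begin{itemize}
\item If $P\not\supseteq S$, pick $e\in S\setminus P$. Adding $e$ to $T$ or
removing it changes the sign but not $P\cap T$. The terms cancel in pairs and
the sum is $0$.
\item If $P\supsetneq S$, we have already recovered $x[P]$, so the sum is
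known.
\item If $P=S$, the sum counts the subsets of $S$ with label $x[S]$, all of
which have even size. It therefore equals $x[S]$.
\end{itemize}
Subtracting the known terms leaves $x[S]$. This proves Lemma~\ref{lem:guess},
and with it Theorem~\ref{thm:main}.\qed

\end{document}
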